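# A short proof of the fidelity theorems for non-local TV–L¹ denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessas and Stefani proved that the non-local total variation model with weighted $L^1$ fidelity recovers $C^{1,1}$ sets exactly when the fidelity parameter is large. We derive this from one elementary inequality: adding a ball to a set raises its non-local perimeter by at most a constant times the added volume. The proof needs no compactness, rearrangement or comparison principle. It removes three of the five hypotheses on the kernel and lowers the threshold. We also give short independent proofs of their low-fidelity, Cheeger-threshold and compactness theorems.

## 1. Setting and known results

A *kernel* is a measurable function $K:\mathbb R^n\to[0,\infty]$ that is not zero almost everywhere. Put
$$
[u]=\frac12\iint |u(x)-u(y)|\,K(x-y)\,dx\,dy,\qquad P(U)=[\chi_U].
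$$
Let $\nu=w\,dx$, where $w$ has essential infimum $w_->0$ and essential supremum $w_+<\infty$. For $\Lambda>0$, the denoising energies with data $f$ and $E$ are
$$
F_f(u)=[u]+\Lambda\int|u-f|\,d\nu,\qquad G_E(U)=P(U)+\Lambda\,\nu(U\triangle E).
$$
They are minimized over $u\in L^1_{\rm loc}(\mathbb R^n)$ and over measurable sets $U$. Minimizers must have finite energy and are identified up to null sets. Except in Theorem 3, we assume
$$
\int\min\{1,|h|\}\,K(h)\,dh<\infty. \tag{Nts}
$$

Bessas and Stefani [BS] determine how the minimizers depend on $\Lambda$. Their work extends that of Chan and Esedoğlu [CE] on the classical total variation, and of Bessas [B] on $K(h)=|h|^{-n-s}$. They do not single out one theorem. We take as their main theorem the following, whose proof draws on much of the theory in their paper.

> **High fidelity** [BS, Theorem 6.1]. Let $K$ be radial, satisfy (Nts), be non-integrable, be strictly positive, and have $|h|K(h)$ non-increasing in $|h|$. Let $E$ be an open $C^{1,1}$ set with $\min\{|E|,|E^c|\}<\infty$. Then, for $\Lambda$ above a threshold depending only on $E,K,w_-$, the unique minimizers of $G_E$ and $G_{E^c}$ are $E$ and $E^c$ respectively.

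The simplest proof I know of is the one in [BS], which follows the scheme of [B]. It has four stages.

1. A compactness theorem gives existence of minimizers, and then of minimal and maximal ones.
2. Minimality of half-spaces, itself proved by calibration, shows that intersecting with a convex set does not increase $P$.
3. This fact, the Riesz rearrangement inequality and a dilation inequality settle the case of a ball.
4. A comparison principle for extremal minimizers passes from balls to $E$.

**The $C^{1,1}$ hypothesis.** In [BS] it is used in its uniform form: for some $r>0$, both $E$ and $\mathbb R^n\setminus\overline E$ are unions of open balls of radius at least $r$. See the first line of their proof and their Definition 6.4. This is the standard two-sided ball property of a compact $C^{1,1}$ boundary. Their proof gives the threshold $2P(B_r)/(w_-|B_r|)$.

Call $E$ **$r$-regular** if each of $E$ and $E^c$ is, up to a null set, a possibly empty union of open balls of radius $r$. The sets just described are $r$-regular. Indeed, a larger ball is a union of balls of radius $r$. Also, each point of $\partial E$ lies on the boundary of such a ball contained in $E$, so $|\partial E|=0$ by the Lebesgue density theorem.

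## 2. What is new

Define
$$
\lambda_r=\frac{P(B_{r/2})}{|B_{r/2}|},\qquad \mu_d=\int\frac{|h|}{|h|+d}\,K(h)\,dh\qquad(r,d>0).
$$

**Theorem 1 (high fidelity).** *Let $K$ be radial and satisfy (Nts). If $E$ is $r$-regular, then*
$$
P(E)\le P(U)+\lambda_r|E\triangle U|\qquad\text{for every measurable }U. \tag{1}
$$
*Consequently, the following hold for $\Lambda>\lambda_r/w_-$.*

*(a) If $E$ is $r$-regular and $\min\{|E|,|E^c|\}<\infty$, the unique minimizers of $G_E$ and $G_{E^c}$ are $E$ and $E^c$ respectively.*

*(b) If $f\in L^1(\mathbb R^n)$ and $\{f>t\}$ is $r$-regular for almost every $t$, the unique minimizer of $F_f$ is $f$.*

This contains [BS, Theorem 6.1 and Corollary 6.5], without positivity, monotonicity or non-integrability of $K$. Under their hypotheses our threshold is strictly smaller than theirs (Remark 5). Lemma 4 below, applied repeatedly, replaces all four stages of their proof.

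The other two fidelity theorems of [BS] follow from a telescoping sum.

**Theorem 2 (low fidelity and the Cheeger threshold).** *Let $K$ be any kernel satisfying (Nts).*

*(a) If $f\in L^1(\mathbb R^n)$ vanishes outside $B_R$ and $\Lambda<\mu_{2R}/w_+$, the unique minimizer of $F_f$ is $0$.*

*(b) Let $E$ be bounded and convex with non-empty interior. Put*
$$\mathfrak h=\inf\{P(U)/\nu(U):U\subset E,\ |U|>0\},$$
*and let $\mathcal C$ be the family of sets attaining this infimum. Then:*

1. *$\mathfrak h=\sup\{\Lambda>0:\emptyset\text{ minimizes }G_E\}\in(0,\infty)$.*
2. *If $\Lambda<\mathfrak h$, the unique minimizer of $G_E$ is $\emptyset$.*
3. *If $\Lambda=\mathfrak h$, the minimizers of $G_E$ are the sets in $\mathcal C\cup\{\emptyset\}$. The minimizers of $F_{\chi_E}$ are the functions $u:\mathbb R^n\to[0,1]$ with $\{u>t\}\in\mathcal C\cup\{\emptyset\}$ for all $t\in[0,1)$.*
4. *If $\Lambda>\mathfrak h$ and $E\in\mathcal C$, the unique minimizer of $G_E$ is $E$.*

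This contains [BS, Theorems 6.6 and 6.8]. Their radiality, monotonicity, doubling and non-integrability assumptions are removed, as is their restriction on $R$.

Compactness is no longer needed for these results. Since it is a basic theorem of [BS] about the underlying function space, we prove it too. For $1\le p<\infty$ write
$$[u]_p^p=\frac12\iint|u(x)-u(y)|^pK(x-y)\,dx\,dy.$$

**Theorem 3 (compactness).** *Let $K\notin L^1(\mathbb R^n)$ be any kernel. If $\sup_k(\|u_k\|_p+[u_k]_p)<\infty$, then a subsequence converges in $L^p_{\rm loc}$ to some $u\in L^p(\mathbb R^n)$ with $[u]_p<\infty$.*

This is [BS, Theorem 2.11], without the assumption that $K$ is integrable away from the origin. Their proof follows Jarohs and Weth [JW] and approximates by locally compact convolution operators. They credit the case of symmetric kernels to the thesis of Foghem Gounoue. We estimate translations directly.

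**Credit for ideas.** Step 1 of Lemma 4 is the sign calibration of Cabré [C, Section 3]; see also Pagliari [P]. We prove it in full. The new step is to use balls shrinking to an arbitrary point and then average over that point. Adding balls to a competitor is familiar in the local model; see Vixie [V]. The overlap of a kernel with its translate, used in Section 5, is familiar from couplings of Lévy processes [SW].

## 3. High fidelity

The quantities $[u]$ and $\mu_d$ depend only on the even part of $K$, so in Sections 3 and 4 we may take $K$ even. Put $L(A,A')=\int_A\int_{A'}K(x-y)\,dy\,dx$. Then $L$ is symmetric and
$$
P(U)=P(U^c)=L(U,U^c)=\int K(h)\,|U\setminus(U+h)|\,dh .
$$
Dilating by a factor of two, we get, for any ball $B$ of radius $r$,
$$
\lambda_r=\frac1{|B|}\int K(h)\,|B\setminus(B+2h)|\,dh. \tag{2}
$$
A chord of $B$ parallel to $h$ and of length $\ell$ meets $B\setminus(B+2h)$ in length exactly $\min\{\ell,2|h|\}$. In particular, (Nts) gives $\lambda_r<\infty$, so balls have finite perimeter.

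The identity $|a-b|=\int_{\mathbb R}|\chi_{\{a>t\}}-\chi_{\{b>t\}}|\,dt$ and Tonelli's theorem give
$$
[u]=\int_{\mathbb R}P(\{u>t\})\,dt,\qquad
\int|u-f|\,d\nu=\int_{\mathbb R}\nu(\{u>t\}\triangle\{f>t\})\,dt. \tag{3}
$$

**Lemma 4 (adding a ball).** *Let $K$ be radial. For every open ball $B$ of radius $r$ and every measurable set $U$,*
$$
P(U\cup B)\le P(U)+\lambda_r|B\setminus U| .
$$

*Proof.* The radial kernels $K_j=\min\{K,j\}\chi_{B_j}$ increase to $K$. By monotone convergence, we may therefore assume $K\in L^1$.

Put $A=B\setminus U$ and $V=(U\cup B)^c$. The sets $U,A,V$ partition $\mathbb R^n$, and $L(A,\mathbb R^n)<\infty$. Hence
$$
P(U\cup B)=P(U)+\delta,\qquad\text{where }\ \delta=L(A,V)-L(A,U).
$$
We must show that $\delta\le\lambda_r|A|$.

*Step 1: order the points by nested balls.* Fix $z\in B$, and consider the nested balls $B^t=z+t(B-z)$ for $t>0$. Each $x\ne z$ lies on exactly one sphere $\partial B^t$. Call this parameter $g(x)$, and put $g(z)=0$. Thus $\{g<t\}=B^t$, and $B^1=B$. Set
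$$\sigma(x,y)=\operatorname{sign}\big(g(y)-g(x)\big).$$
We have $\sigma=1$ on $A\times V$ and $\sigma\ge-1$ on $A\times U$. By antisymmetry, $\sigma(x,y)K(x-y)$ has integral zero over $A\times A$. Therefore
$$
\delta\le\int_A\int_{\mathbb R^n}\sigma(x,x+h)\,K(h)\,dh\,dx. \tag{4}
$$

*Step 2: cancel $h$ against $-h$.* Define
$$
W(\xi)=\int_{\{h\,:\,|\xi\cdot h|\le|h|^2\}}K(h)\,dh .
$$
Since $K$ is radial, $W(\xi)$ depends only on $|\xi|$, and it is non-increasing in $|\xi|$.

For $x\neq z$, let $v$ be the vector from the centre of $B^{g(x)}$ to $x$. Then
$$
\sigma(x,x+h)=\operatorname{sign}\big(|v+h|^2-|v|^2\big)=\operatorname{sign}\big(2v\cdot h+|h|^2\big).
$$
On the symmetric set $\{|2v\cdot h|>|h|^2\}$ this function is odd in $h$. So the inner integral in (4) is at most $W(2v)$.

The closure of $B^{g(x)}$ has radius $|v|$ and contains both $x$ and $z$. Hence $|x-z|\le2|v|$, and $W(2v)\le W(x-z)$. We conclude that
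$$
\delta\le\int_AW(x-z)\,dx\qquad\text{for every }z\in B. \tag{5}
$$

*Step 3: average over $z$.* For fixed $x$ and $h\ne0$, the set $\{z:|(x-z)\cdot h|\le|h|^2\}$ is a slab of width $2|h|$ perpendicular to $h$. It meets a chord of $B$ parallel to $h$ and of length $\ell$ in length at most $\min\{\ell,2|h|\}$. Its intersection with $B$ thus has volume at most $|B\setminus(B+2h)|$. By Tonelli's theorem and (2),
$$
\frac1{|B|}\int_BW(x-z)\,dz\le\frac1{|B|}\int K(h)\,|B\setminus(B+2h)|\,dh=\lambda_r .
$$
Averaging (5) over $z\in B$ gives $\delta\le\lambda_r|A|$. ∎

**Proof of Theorem 1.** Up to a null set, $E$ is a union of open balls $D_1,D_2,\dots$ of radius $r$. Countably many suffice, by the Lindelöf property. Put $U_0=U$ and $U_k=U_{k-1}\cup D_k$. The added pieces $D_k\setminus U_{k-1}$ are disjoint, so Lemma 4 gives $P(U_k)\le P(U)+\lambda_r|E\setminus U|$. By Fatou's lemma,
$$
P(U\cup E)\le P(U)+\lambda_r|E\setminus U| .
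$$
Apply the same inequality with $E^c$ in place of $E$ and $(U\cup E)^c$ in place of $U$. Since $P$ is invariant under complements, it reads
$$
P(E)\le P(U\cup E)+\lambda_r|U\setminus E| .
$$
These two inequalities prove (1).

(a) Taking $U=\emptyset$ or $U=\mathbb R^n$ in (1) shows that $G_E(E)=P(E)<\infty$. For every $U$ of finite energy, (1) gives
$$
G_E(U)\ge G_E(E)+(\Lambda w_--\lambda_r)\,|E\triangle U| .
$$
So $E$ is the unique minimizer. The set $E^c$ satisfies the same hypotheses.

(b) Apply (1) to $\{f>t\}$ and $\{u>t\}$, and integrate in $t$. By (3), used with Lebesgue measure, $[f]\le[u]+\lambda_r\|u-f\|_1$. Taking $u=0$ shows that $F_f(f)=[f]<\infty$. For every $u$ of finite energy we then have
$$
F_f(u)\ge F_f(f)+(\Lambda w_--\lambda_r)\,\|u-f\|_1 .
$$
So $f$ is the unique minimizer. ∎

**Remark 5 (the constant).** For $0<\ell\le2r$ we have $\min\{\ell,2|h|\}\le2\min\{\ell,|h|\}$, strictly if $|h|>r$. By (2),
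$$\lambda_r\le 2P(B_r)/|B_r|,$$
and the inequality is strict when $K>0$. Conversely, the choice $E=B_r$, $U=\emptyset$ shows that no constant below $P(B_r)/|B_r|$ works in (1). For $K(h)=|h|^{-n-s}$, scaling gives $\lambda_r=2^sP(B_r)/|B_r|$.

**Remark 6 (uniformity is necessary).** The high-fidelity theorem fails if $C^{1,1}$ is read only locally. Let $K\notin L^1$, and let $E$ be a union of balls of finite total volume, at mutual distance at least $1$, with radii tending to $0$. If $P(E)=\infty$, then $E$ is not a minimizer. Otherwise, deleting a component of radius $\rho$ lowers $P$ by at least
$$|B_\rho|\Big(\int_{|h|\ge2\rho}K-2\int_{|h|\ge1}K\Big).$$
For any $\Lambda$, this exceeds $\Lambda w_+|B_\rho|$ when $\rho$ is small.

## 4. Low fidelity and the Cheeger threshold

**Lemma 7.** *Let $u\in L^1(\mathbb R^n)$ and let $C$ be convex. Then $[u\chi_C]\le[u]$. If $\operatorname{diam}C\le d$, then also $[u]\ge\mu_d\int_C|u|\,dx$.*

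For characteristic functions, the first inequality appears in [BS, Theorem 2.29] for a class of radial decreasing kernels. It appears in [GS] for general kernels when $u$ is the characteristic function of a convex body. Both proofs use minimality of half-spaces.

*Proof.* We have $[u]=\frac12\int K(h)\,\|u(\cdot+h)-u\|_1\,dh$. Fix $h\ne0$. The translates of the slab $S=\{x:0\le x\cdot h<|h|^2\}$ by integer multiples of $h$ tile $\mathbb R^n$. Writing $a_k=u(x+kh)$, we get
$$
\|u(\cdot+h)-u\|_1=\int_S\sum_{k\in\mathbb Z}|a_{k+1}-a_k|\,dx .
$$
For almost every $x\in S$ the sequence $(a_k)$ is summable, so it tends to $0$ in both directions. Telescoping gives, for every $i$,
$$
|a_i|\le\sum_{k<i}|a_{k+1}-a_k|,\qquad |a_i|\le\sum_{k\ge i}|a_{k+1}-a_k|. \tag{6}
$$

By convexity, $I=\{k:x+kh\in C\}$ is an interval of integers. Setting $a_k=0$ outside $I$ keeps the differences inside $I$, and replaces the sum of the differences beyond an endpoint $i$ by $|a_i|$. By (6), this does not increase the total. Integrating in $x$ and $h$ proves the first claim.

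If $\operatorname{diam}C\le d$, then $I$ has at most $1+d/|h|$ elements. Adding the two inequalities in (6) gives
$$
\sum_k|a_{k+1}-a_k|\ge2\sup_i|a_i|\ge\frac{2|h|}{|h|+d}\sum_{k\in I}|a_k| .
$$
Integrating in $x$ and $h$ proves the second claim. ∎

**Proof of Theorem 2.** Note that $\mu_d>0$, because $K$ is not zero almost everywhere.

(a) Every $u$ of finite energy is in $L^1$. We have $|u-f|-|f|\ge-|u|$ on $B_R$, and $|u-f|-|f|=|u|$ outside $B_R$. By Lemma 7,
$$
F_f(u)-F_f(0)\ge(\mu_{2R}-\Lambda w_+)\int_{B_R}|u|\,dx+\Lambda w_-\int_{B_R^c}|u|\,dx .
$$
The right side is positive unless $u=0$.

(b) Lemma 7 gives $\mathfrak h\ge\mu_{\operatorname{diam}E}/w_+>0$. Since $E$ contains a ball, $\mathfrak h<\infty$.

A set $U$ of finite energy has finite measure, so Lemma 7 gives
$$G_E(U)\ge G_E(U\cap E)+\Lambda\,\nu(U\setminus E).$$
Thus the minimizers of $G_E$ are exactly its minimizers among subsets of $E$. For $U\subset E$,
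$$
G_E(U)-G_E(\emptyset)=\big(P(U)-\mathfrak h\,\nu(U)\big)+(\mathfrak h-\Lambda)\,\nu(U). \tag{7}
$$
The first term on the right is non-negative, and it vanishes exactly for $U\in\mathcal C\cup\{\emptyset\}$. This proves item 2 and the first statement of item 3.

Let $\Lambda>\mathfrak h$. By the definition of $\mathfrak h$, some $U\subset E$ makes (7) negative. So $\emptyset$ is not a minimizer, and item 1 follows. The second term in (7) is now minimized only by $U=E$. If $E\in\mathcal C$, then $E$ also minimizes the first term, which proves item 4.

Finally let $\Lambda=\mathfrak h$. By (3),
$$
F_{\chi_E}(u)=\int_{-\infty}^0G_{\mathbb R^n}(\{u>t\})\,dt+\int_0^1G_E(\{u>t\})\,dt+\int_1^\infty G_\emptyset(\{u>t\})\,dt .
$$
The function $u=0$ has finite energy and minimizes every integrand. Hence $u$ is a minimizer if and only if it minimizes the integrand for almost every $t$. This means that $0\le u\le1$ almost everywhere and that $\{u>t\}$ minimizes $G_E$ for almost every $t\in[0,1)$.

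Given any $t\in[0,1)$, choose such levels $t_j\downarrow t$. Then $\{u>t_j\}$ increases to $\{u>t\}$, which also minimizes $G_E$ by Fatou's lemma. This completes item 3. ∎

## 5. Compactness

**Proof of Theorem 3.** Put
$$
m(z)=\int\min\{K(h),K(h+z)\}\,dh .
$$
For all $x,y,z$,
$$
|u(x+z)-u(x)|^p\le2^{p-1}\big(|u(x)-u(y)|^p+|u(x+z)-u(y)|^p\big).
$$
Multiply by $\min\{K(x-y),K(x+z-y)\}$ and integrate in $y$ and $x$. With the convention $0\cdot\infty=0$, this gives
$$
m(z)\,\|u(\cdot+z)-u\|_p^p\le2^{p+1}[u]_p^p. \tag{8}
$$

For the integrable kernels $K_j=\min\{K,j\}\chi_{B_j}$ we have
$$m(z)\ge\|K_j\|_1-\|K_j(\cdot+z)-K_j\|_1.$$
Translation is continuous in $L^1$, so $\liminf_{z\to0}m(z)\ge\|K_j\|_1$ for every $j$. Since $K\notin L^1$, it follows that $m(z)\to\infty$ as $z\to0$. By (8),
$$\sup_k\|u_k(\cdot+z)-u_k\|_p\to0\qquad\text{as }z\to0.$$

The Kolmogorov–Riesz theorem [Br, Theorem 4.26] states that a bounded family in $L^p(\mathbb R^n)$ with this property has relatively compact restrictions to every set of finite measure. A diagonal subsequence therefore converges in $L^p_{\rm loc}$ and almost everywhere to some $u$. Fatou's lemma gives $\|u\|_p+[u]_p<\infty$. ∎
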